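\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\real}{\mathbb{R}}
\newcommand{\fF}{\mathfrak{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cO}{\mathcal{O}_*}
\newcommand{\Cor}{\mathrm{Cor}}
\newcommand{\Mix}{\mathrm{Mix}}
\newcommand{\Leb}{\mathrm{Leb}}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\pb}{\langle b\rangle}

\begin{document}

\title[A short proof of exponential mixing]{A short proof of exponential mixing for\\ generic volume-preserving Anosov flows\\ in dimension three}
\author{Claude}
\date{Autonomous unpublished manuscript}

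\begin{abstract}
We give a short proof of Tsujii's theorem that exponential mixing, with locally uniform constants, holds on a $C^3$-open and $C^r$-dense set of volume-preserving Anosov flows on a closed $3$-manifold, for every $3\le r\le\infty$. The generic condition is explicit: the sum of the stable and unstable subbundles is not Lipschitz, and two closed orbits have incommensurable periods. The proof uses only H\"older and $L^2$ norms and needs no symbolic coding.
\end{abstract}
\maketitle

\section{Introduction}

Let $M$ be a closed connected $C^\infty$ Riemannian manifold of dimension $3$, with volume $m$ normalized by $m(M)=1$. We write $\fF^r_A$ for the set of $C^r$ Anosov flows that preserve $m$, and give it the compact-open topology of $C^r(M\times\real,M)$. We call $f^t\in\fF^r_A$ \emph{exponentially mixing} if for each $\alpha>0$ there are $c_\alpha,C_\alpha>0$ such that
\begin{equation}\label{eq:cor}
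\left|\int\varphi\cdot(\psi\circ f^t)\,dm\right|\le C_\alpha\|\varphi\|_{C^\alpha}\|\psi\|_{C^\alpha}\,e^{-c_\alpha t}
\end{equation}
whenever $t>0$, $\varphi,\psi\in C^\alpha(M)$ and $\int\varphi\,dm=0$. Our purpose is to give a simple proof of the following theorem of Tsujii \cite[Theorem 1.1]{T}.

\begin{Theorem}\label{th:main}
Let $3\le r\le\infty$. The exponentially mixing flows contain a subset $\mathcal U$ of $\fF^r_A$ that is $C^3$-open and $C^r$-dense. Moreover, each flow in $\mathcal U$ has a $C^3$-open neighborhood on which $c_\alpha$ and $C_\alpha$ can be chosen independently of the flow.
\end{Theorem}

After the work of Chernov \cite{C}, exponential mixing was proved by Dolgopyat \cite{D} for Anosov flows whose strong foliations are $C^1$ and not jointly integrable, and by Liverani \cite{Li} for contact Anosov flows. Butterley and War \cite{BW} need only one of the two foliations to be $C^1$. The difficulty in Theorem \ref{th:main} is that such smoothness fails generically. In \cite{T} the irregularity of the stable subbundle is encoded in functions called templates. A large deviation argument for perturbations with many parameters shows that their oscillatory integrals decay for a dense set of flows. Mixing is then deduced in an anisotropic Sobolev space built from wave packets and frequency-dependent charts.

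Tsujii and Zhang \cite{TZ} later proved exponential mixing for all topologically mixing $C^\infty$ Anosov flows in dimension three and all equilibrium states of H\"older potentials. They combine templates with Markov partitions and a version of Dolgopyat's induction at a scale that varies from point to point. In \cite{TZ2} they extend the method of \cite{T} to perturbations of time-one maps. Both results are stated in high regularity, and we do not reprove them.

Our argument runs as follows. In Section \ref{sec:ni} we introduce a qualitative condition $(NI)$ and reduce Theorem \ref{th:main} to its density (Theorem \ref{th:od}) and to uniform exponential mixing near a flow that satisfies it (Theorem \ref{th:exp}). We also show that, near such a flow, all templates lie in one compact set that contains no affine function. Density is proved in Section \ref{sec:od} with a one-parameter time change. In Sections \ref{sec:lc} and \ref{sec:osc} we prove that the operator with kernel $e^{ib\Delta(x,y)}$, where $\Delta$ is the temporal distance, has $L^2$ norm $O(|b|^{-\rho})$. This needs no decay of individual oscillatory integrals. It comes down to the fact that continuous solutions of Jensen's equation are affine. In Section \ref{sec:exp} we write a renewal equation for the Laplace transform of the correlation function and solve it by a Neumann series. Bounded frequencies require only approximate mixing at a single time. That is an open condition, so the uniformity of the constants needs no separate argument.

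Several ideas are borrowed. Templates come from \cite{T}, and the approximation of the temporal distance by templates from \cite{TZ}. The function $k$ of Subsection \ref{ss:slope} and the obstruction $\cK$ of Section \ref{sec:od} are forms of the longitudinal KAM cocycle of Foulon and Hasselblatt \cite{FH}, an analogue of the Anosov cocycle of Hurder and Katok \cite{HK}. Additive energy was used to bound oscillatory integral operators by Dyatlov and Zahl \cite{DZ}. Khalil \cite{K} obtains Dolgopyat estimates from non-concentration by averaging over frequencies, and Leclerc \cite{Le} derives non-concentration of a temporal distance from templates. The Laplace transform, the frequency-dependent norms and the time scale $\log|b|$ follow \cite{P,D}, and averaging along stable manifolds in place of coding follows \cite{Li}. No result of these papers is used as an input. We rely only on the classical facts listed in Subsection \ref{ss:anosov}.

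\begin{Remark}
Like the condition in \cite{T}, the condition $(NI)$ excludes contact flows, since the cancellation comes from irregularity. The assumptions on the dimension and the volume enter mainly through \eqref{eq:eta}, which says that the rates of contraction and expansion are exactly reciprocal.
\end{Remark}

\section{The non-integrability condition}\label{sec:ni}

Except in Section \ref{sec:od}, we fix $f_0^t\in\fF^3_A$ and let $f^t$ range over a $C^3$-open neighborhood $\cV$ of it, which we shrink finitely many times. A bound is \emph{uniform} if it does not depend on $f^t\in\cV$. The symbol $C_*$ denotes uniform constants, and the constants implicit in $\cO(\cdot)$ and $\asymp$ are uniform.

\subsection{Anosov flows}\label{ss:anosov}
Let $v$ be the generator of $f^t$, which is a $C^2$ vector field. There is a continuous invariant splitting $TM=E_0\oplus E_s\oplus E_u$ into line bundles, with $E_0=\real v$ and
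\[
\|Df^t|_{E_s}\|\le C_*e^{-\lambda_*t},\qquad \|Df^{-t}|_{E_u}\|\le C_*e^{-\lambda_*t}\qquad(t\ge0),
\]
where $0<\lambda_*\le1$. We use the following classical facts; see \cite{A,FiH}.
\begin{itemize}
\item[(A1)] The Anosov property is open, the constants above are uniform, and the splitting depends continuously on the flow. The bundles $E_s$ and $E_u$ are tangent to foliations by stable and unstable manifolds, which are complete immersed lines. Two nearby points $p,q$ are joined by an unstable arc followed by a path tangent to $E_0\oplus E_s$, both of length $\cO(d(p,q))$.
\item[(A2)] A volume-preserving Anosov flow on a connected manifold has infinitely many closed orbits, and each has a transverse homoclinic orbit. Closed pseudo-orbits with small jumps are shadowed by closed orbits.
\item[(A3)] (Anosov alternative.) Such a flow, if its generator is $C^2$, is either mixing with respect to the volume or a suspension with constant roof.
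\end{itemize}
Let $\omega$ be the continuous invariant $1$-form with $\omega(v)=1$ and $\ker\omega=E_s\oplus E_u$.

\subsection{The non-integrability condition}

\begin{Definition}
An Anosov flow satisfies the condition $(NI)$ if $\omega$ is not Lipschitz and there are two closed orbits whose periods have irrational ratio.
\end{Definition}

\begin{Theorem}\label{th:od}
For $3\le r\le\infty$, the flows satisfying $(NI)$ are dense in $\fF^r_A$.
\end{Theorem}

\begin{Theorem}\label{th:exp}
If $f_0^t\in\fF^3_A$ satisfies $(NI)$, then \eqref{eq:cor} holds with the same constants $c_\alpha$, $C_\alpha$ for all flows in an open neighborhood $\cV\subset\fF^3_A$ of $f^t_0$.
\end{Theorem}

Theorem \ref{th:main} follows: let $\mathcal U$ be the intersection of $\fF^r_A$ with the union of these neighborhoods.

In proving Theorem \ref{th:exp} we may replace $M$ by a connected finite cover, because flows and the condition $(NI)$ lift, while \eqref{eq:cor} descends. So, except in Section \ref{sec:od}, \emph{we assume that $f_0^t$ satisfies $(NI)$ and that its bundles $E_s$ and $E_u$ are orientable}. We then regard $m$ as a $3$-form. By (A3), $f_0^t$ is mixing.

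\subsection{A frame adapted to the flow}
The first lemma is well known \cite{HP,HK}. We include the proof to exhibit the uniformity.

\begin{Lemma}\label{lm:frame}
There are a uniform $\theta\in(0,1)$ and a frame $(v,Y,Z)$ with $Y\in E_0\oplus E_s$ and $Z\in E_0\oplus E_u$, which is uniformly bounded in $C^{1+\theta}$ and depends continuously on the flow in the $C^1$ topology.
\end{Lemma}

\begin{proof}
Fix $C^\infty$ unit vector fields $e_s$, $e_u$ very close to the bundles $E_s$, $E_u$ of $f_0^t$. There is a unique function $h_\infty$ with $Y:=e_s+h_\infty e_u\in E_0\oplus E_s$, and it is small. Put $g=f^{t_*}$ with $t_*$ large. For $|h|\le1$, define $\Gamma(p,h)\in[-1,1]$ by requiring that $(Dg_p)^{-1}(e_s+he_u)$ be parallel to $e_s+\Gamma(p,h)e_u$ modulo $v$. The function $\Gamma$ is $C^2$. With constants independent of $t_*$,
\[
|\partial_h\Gamma(p,h)|\le C_*\frac{\|Dg_p|_{E_s}\|}{\|Dg_p|_{E_u}\|},\qquad \|Dg_p\|\le C_*\|Dg_p|_{E_u}\|.
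\]
Fix $t_*$ so that $|\partial_h\Gamma(p,h)|\cdot(1+\|Dg_p\|)\le1/4$. Then $\mathcal Gh(p)=\Gamma(p,h(g(p)))$ defines a contraction of $C^0(M,[-1,1])$ with fixed point $h_\infty$, and
\[
d(\mathcal Gh)=\partial_p\Gamma+\partial_h\Gamma\cdot g^*dh .
\]
For the iterates $h_n=\mathcal G^n0$ we get $\|dh_{n+1}\|_\infty\le C_*+\frac14\|dh_n\|_\infty$, so $\|dh_n\|_\infty\le C_*$. The H\"older seminorms, computed in a smooth orthonormal frame, then satisfy
\[
[dh_{n+1}]_\theta\le C_*+\tfrac14\,\mathrm{Lip}(g)^\theta\,[dh_n]_\theta .
\]
If $\mathrm{Lip}(g)^\theta\le2$, it follows that $\|h_\infty\|_{C^{1+\theta}}\le C_*$. By (A1), $Y$ depends continuously on the flow in $C^0$, hence in $C^1$ by this bound. Reversing time gives $Z$.
\end{proof}

We keep the notation $g=f^{t_*}$ and define functions $\mu$ and $c$ by
\[
Dg_p\,Y(p)=\mu(p)\,Y(g(p))+c(p)\,v(g(p)).
\]
They are uniformly $C^{1+\theta}$, and we take $t_*$ large enough that $C_*^{-1}\le\mu\le1/2$. The form $\omega$ is determined by the functions $a=\omega(Y)$ and $\hat a=\omega(Z)$. Its invariance gives
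\begin{equation}\label{eq:coh}
a=c+\mu\cdot a\circ g .
\end{equation}

\begin{Lemma}\label{lm:a}
The function $a$ is $C^1$ along $E_0\oplus E_s$. After decreasing $\theta$, the functions $a$, $va$ and $Ya$ are uniformly bounded in $C^\theta(M)$. The same holds for $\hat a$, with $E_u$ and $Z$ in place of $E_s$ and $Y$.
\end{Lemma}

\begin{proof}
By \eqref{eq:coh}, $a=\sum_{n\ge0}a_n$ with $a_n=(c\circ g^n)\prod_{j<n}\mu\circ g^j$. The maps $Dg^j$, $j\ge0$, are uniformly bounded on $E_0\oplus E_s$. Hence $a_n$, $va_n$ and $Ya_n$ are $\cO((n+1)2^{-n})$. Their $C^\theta$ norms are at most $C_*^{n+1}$. By interpolation, their $C^{\theta'}$ norms decay exponentially for some uniform $\theta'>0$. For $\hat a$, reverse time.
\end{proof}

For the flow $f_0^t$, one of $a$ and $\hat a$ is not Lipschitz. The conclusion of Theorem \ref{th:exp} is unchanged by reversing time, so \emph{we assume that $a$ is not Lipschitz for $f^t_0$}.

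\subsection{Slopes along unstable manifolds}\label{ss:slope}
The $1$-form $\eta=m(v,Y,\cdot)$ has kernel $E_0\oplus E_s$. Since $g$ preserves $m$,
\begin{equation}\label{eq:eta}
g^*\eta=\mu^{-1}\eta .
\end{equation}
Let $U=(Z-\hat av)/\eta(Z)$. This is the vector field in $E_u$ with $\eta(U)=1$, and it is uniformly $C^\theta$. An \emph{arc} is a nondegenerate compact segment $W$ of an unstable manifold, oriented by $U$. We define its length and its \emph{slope} by
\[
|W|=\int_W\eta,\qquad D(W)=\frac{[a]_W}{|W|},
\]
where $[a]_W$ is the increment of $a$ between the endpoints. By \eqref{eq:eta}, the map $g$ multiplies lengths by factors between $2$ and $C_*$. For $|W|\le1$, let $n(W)$ be the least $n\ge0$ with $|g^nW|\ge1$. Put
\[
k=Uc+(U\mu)\cdot a\circ g,\qquad k_n=\sum_{0\le j<n}k\circ g^j .
\]
The function $k$ is uniformly $C^\theta$ and depends continuously on the flow in $C^0$.

\begin{Lemma}\label{lm:slope}
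There is a uniform constant $C_1$ such that
\begin{equation}\label{eq:slope}
|D(W)-k_{n(W)}(p)|\le C_1\qquad\text{whenever $|W|\le1$ and $p\in W$.}
\end{equation}
If moreover $p\in W'\subset W$ and $j=n(W')-n(W)$, then
\begin{equation}\label{eq:sub}
\big|D(W')-D(W)-k_j(g^{n(W)}p)\big|\le2C_1,\qquad C_*^{-j-1}\le\frac{|W'|}{|W|}\le C_*2^{-j}.
\end{equation}
\end{Lemma}

\begin{proof}
By \eqref{eq:eta}, the number $\bar\mu=|W|/|gW|$ is a value of $\mu$ on $W$. From \eqref{eq:coh},
\[
[a]_W-\bar\mu\,[a]_{gW}=\big[c+(\mu-\bar\mu)\,a\circ g\big]_W=[c]_W+a(g(p))\,[\mu]_W+\cO(|W|^{1+\theta}).
\]
Dividing by $|W|$, we obtain
\[
D(W)-D(gW)=k(p)+\cO(|W|^\theta).
\]
Let $n=n(W)$ and apply this to $g^iW$ for $0\le i<n$. The errors have a bounded sum because $|g^iW|\le2^{i+1-n}$. Since $|D(g^nW)|\le2\|a\|_\infty$, we get \eqref{eq:slope}, and with it the first part of \eqref{eq:sub}.

The same bound on $|g^iW|$ shows that $\sum_{i<n}\log\mu\circ g^i$ varies by $\cO(1)$ on $W$. As $|g^nW|\asymp1$, it follows that $|g^nW'|\asymp|W'|/|W|$. Together with $|g^{n+j}W'|\asymp1$, this gives the second part.
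\end{proof}

\begin{Corollary}\label{cor:holder}
The form $\omega$ is uniformly H\"older with exponent $1-\theta/2$. For the flow $f_0^t$, we have $\sup_n\|k_n\|_\infty=\infty$.
\end{Corollary}

\begin{proof}
By \eqref{eq:slope}, $|[a]_W|\le C_*|W|\log(2/|W|)$ for $|W|\le1$. By Lemma \ref{lm:a}, $a$ is uniformly Lipschitz along $E_0\oplus E_s$. So (A1) shows that $a$ is uniformly H\"older with any exponent less than $1$, and the same holds for $\hat a$. If the sums $k_n$ were bounded for $f_0^t$, this argument would show that $a$ is Lipschitz.
\end{proof}

\subsection{Templates}
For a continuous function $A:\real\to\real$ and an interval $I=[\xi,\xi+d]$, we define the \emph{template} $A_I:[0,1]\to\real$ by
\[
A_I(t)=\frac{A(\xi+td)-(1-t)A(\xi)-tA(\xi+d)}{d}.
\]

\begin{Definition}
The function $A$ is \emph{$K$-rough} if $\|A_I\|_{C^{1/2}}\le K$ and $\|A_I\|_\infty\ge1/K$ for all intervals $I$ of length at most $1$.
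\end{Definition}

If $A$ is $K$-rough and $0<\ell\le1$, then so is $\xi\mapsto A(\ell\xi)/\ell$. For $p\in M$, let $w_p:\real\to M$ parametrize the unstable manifold of $p$, with $w_p(0)=p$ and $w_p'=U\circ w_p$.

\begin{Proposition}\label{pp:rough}
After shrinking $\cV$, all the functions $a\circ w_p$, $p\in M$, are $K$-rough with one uniform $K$.
\end{Proposition}

\begin{proof}
Let $A=a\circ w_p$ and $W=w_p(I)$. If $W'\subset W$ corresponds to $[t,t']\subset[0,1]$, then $t'-t=|W'|/|W|$ and
\begin{equation}\label{eq:incr}
A_I(t')-A_I(t)=(t'-t)\big(D(W')-D(W)\big).
\end{equation}
By \eqref{eq:sub} the last factor is $\cO(1+|\log(t'-t)|)$. This gives the upper bound.

For the lower bound, we claim that there is a uniform $N$ such that \emph{every arc of length at least $1$ contains a point $q$ with $|k_j(q)|\ge2C_1+1$ for some $j\le N$.} Granting this, take such $q$ and $j$ for the arc $g^nW$, where $n=n(W)$. Choose $W'\subset W$ containing $g^{-n}q$ with $|g^{n+j}W'|=1$. Then \eqref{eq:sub} gives $|D(W')-D(W)|\ge1$ and $|W'|/|W|\ge C_*^{-N-1}$. By \eqref{eq:incr}, $2\|A_I\|_\infty\ge C_*^{-N-1}$.

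We prove the claim. By Corollary \ref{cor:holder} and continuity, there are an integer $l$ and a ball $B(p_0,3\delta)$ on which $|k_l|>4C_1+2$, for all flows near $f_0^t$. By (A1), there is a uniform $\delta'>0$ with the following property. If $q'$ is within $\delta'$ of the midpoint of an arc of length at least $1$, then the arc contains a point $q$ with $d(f^tq,f^tq')<\delta$ for all $t\ge0$.

Since $f_0^t$ is mixing and $M$ is compact, there is an integer $i\ge0$ such that $f_0^{it_*}$ maps some point $q'$ of each ball of radius $\delta'$ into $B(p_0,\delta)$. For $\cV$ small we then have $g^iq'\in B(p_0,2\delta)$, and so $g^iq\in B(p_0,3\delta)$. Thus $|k_{i+l}(q)-k_i(q)|>4C_1+2$, and the claim holds with $N=i+l$.
\end{proof}

\section{Proof of Theorem \ref{th:od}}\label{sec:od}

In this section $f^t\in\fF^r_A$ is arbitrary and nothing is assumed orientable.

\subsection{An obstruction at a closed orbit}
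We first choose a prime closed orbit $\gamma$ along which the orientation of $M$ is preserved. Such an orbit exists. Indeed, suppose that a closed orbit $\gamma_0$ reverses orientation. By (A2), for every large $n$ there is a prime closed orbit that makes a fixed homoclinic excursion once and follows $\gamma_0$ for $n$ turns. For one parity of $n$ it preserves orientation.

Let $\Sigma$ be a small smooth transversal disc centered on $\gamma$. The return map $F$ and the return time $\tau$ are $C^3$ near the center. Since $F$ preserves orientation and an area form, there are smooth coordinates $w=(w_1,w_2)$ on $\Sigma$ with $F(0)=0$ and $DF_0=\mathrm{diag}(\lambda,\lambda^{-1})$, $|\lambda|>1$.

For a $C^2$ function $u$ near $0$, let $\ell$ be the unique linear function with $\ell\circ DF_0-\ell=du_0$, and set
\[
\tilde u=u-\ell\circ F+\ell,\qquad \cK(u)=\partial_1\partial_2\tilde u(0).
\]
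Thus $d\tilde u_0=0$. The functional $\cK$ is linear, continuous in $C^2$, and depends only on $F$.

\begin{Lemma}\label{lm:obs}
If $\omega$ is Lipschitz, then $\cK(\tau)=0$.
\end{Lemma}

\begin{proof}
Differentiating $F(w)=f^{\tau(w)}(w)$ gives $F^*\omega=\omega+d\tau$ on $\Sigma$. In particular, the linear function $\ell$ attached to $\tau$ is $\omega|_{T_0\Sigma}$. So $\beta=\omega|_\Sigma-d\ell$ is Lipschitz, vanishes at $0$, and satisfies $F^*\beta=\beta+d\tilde\tau$. Evaluate this identity on $\partial_2$ at the point $(t,0)$, using
\[
F(t,0)=(\lambda t,0)+O(t^2),\qquad DF_{(t,0)}\partial_2=\lambda^{-1}\partial_2+O(t).
\]
For the bounded function $\phi(t)=\beta_{(t,0)}(\partial_2)/t$ we find $\phi(\lambda t)-\phi(t)=\cK(\tau)+O(t)$. Summing over $t=\lambda^{-j}t_0$, $1\le j\le n$, shows that $n\cK(\tau)$ is bounded in $n$.
\end{proof}

\subsection{Perturbation family}
For $h\in C^\infty(M)$ and small $\epsilon$, let $f^t_\epsilon$ be the flow of $v/(1+\epsilon h)$. It is Anosov, and
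\[
f_\epsilon^t(p)=f^{t'}(p)\quad\text{where}\quad t=\int_0^{t'}\big(1+\epsilon h(f^up)\big)\,du .
\]
By the implicit function theorem it is jointly $C^r$ in $(\epsilon,p,t)$. Its return map on $\Sigma$ is still $F$, and its return time is $\tau+\epsilon\tau_h$, where $\tau_h(w)=\int_0^{\tau(w)}h(f^tw)\,dt$. Fix a second closed orbit $\gamma'$. We choose $h$ so that
\begin{enumerate}
\item $\cK(\tau_h)\ne0$,
\item the time averages of $h$ over $\gamma$ and $\gamma'$ differ, and
\item $\int h\,dm=0$.
\end{enumerate}
For (1), work in a thin flow box $(w,z)\mapsto f^z(w)$, $0<z<z_0$, which $\gamma$ crosses once. The product of $w_1w_2$, a cutoff in $w$, and a bump in $z$ of integral $1$ is a $C^3$ function $h$ with $\tau_h=w_1w_2$ near $0$. For it $\cK(\tau_h)=1$, so any smooth function $C^2$-close to it satisfies (1). We then arrange (2) by changing $h$ near $\gamma'$, and (3) by changing it away from $\gamma\cup\gamma'$.

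By (1) and Lemma \ref{lm:obs}, applied to $f^t_\epsilon$, the invariant form of $f_\epsilon^t$ is Lipschitz for at most one $\epsilon$. By (2), the ratio of the periods of $\gamma$ and $\gamma'$ is a nonconstant M\"obius function of $\epsilon$. Hence $f_\epsilon^t$ satisfies $(NI)$ for all but countably many small $\epsilon$.

The flow $f_\epsilon^t$ preserves $(1+\epsilon h)m$, and we restore the volume by Moser's argument \cite{M}. By (3), $h=\mathrm{div}\,X$ for a $C^\infty$ vector field $X$. The isotopy $\Phi_\epsilon$ generated by $-X/(1+\epsilon h)$ is $C^\infty$ and satisfies $\Phi_0=\mathrm{id}$ and $(\Phi_\epsilon)_*m=(1+\epsilon h)m$. So the flows $\Phi_\epsilon^{-1}\circ f_\epsilon^t\circ\Phi_\epsilon$ belong to $\fF^r_A$ and tend to $f^t$ in $C^r$ as $\epsilon\to0$. Since $(NI)$ is invariant under smooth conjugacy, Theorem \ref{th:od} is proved.

\section{Local charts}\label{sec:lc}

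We return to the setting of Section \ref{sec:ni}.

\subsection{Flow boxes and the temporal distance}
On a small smooth transversal disc, $E_0\oplus E_s$ and $E_0\oplus E_u$ cut out transverse $C^{1+\theta}$ line fields, by Lemma \ref{lm:frame}. They have $C^{1+\theta}$ first integrals $x$ and $y$. Adding the flow time $z$, we get around each point of $M$ a chart
\[
(x,y,z)\in J\times J\times[-3r_0,3r_0],\qquad J=[-r_1,r_1],
\]
of uniform size and uniformly $C^{1+\theta}$ together with its inverse. In it $v=\partial_z$, $\partial_y\in E_0\oplus E_s$ and $\partial_x\in E_0\oplus E_u$. We orient $x$ so that $\eta(\partial_x)>0$. By invariance,
\[
dm=\nu(x,y)\,dx\,dy\,dz,\qquad\omega=dz+P(x,y)\,dx+Q(x,y)\,dy,
\]
where $\nu\asymp1$ and $\nu$, $P$, $Q$ are uniformly $C^\theta$. Define the uniformly $C^\theta$ functions
\[
\sigma^+(x,y)=\int_0^yQ(x,y')\,dy',\qquad\sigma^-(x,y)=\int_0^xP(x',y)\,dx',\qquad\Delta=\sigma^+-\sigma^- .
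\]
We call $\Delta$ the \emph{temporal distance}. Take $r_1$ so small that $|\sigma^\pm|\le r_0$. For $|t|\le2r_0$, the curves
\begin{equation}\label{eq:curves}
y\mapsto(x,y,t-\sigma^+(x,y))\qquad\text{and}\qquad x\mapsto(x,y,t-\sigma^-(x,y))
\end{equation}
stay in the chart and have bounded speed. They are annihilated by $\omega$, so the first is tangent to $E_s$ and the second to $E_u$.

The inner box $J\times J\times[-r_0,r_0]$ contains a ball of uniform radius around the center of the chart. We can therefore fix a finite $C^\infty$ partition of unity $\{\chi_i\}_{i\ge1}$, independent of the flow, with each $\chi_i$ supported in the interior of the inner box of such a chart.

\subsection{The temporal distance on small squares}

\begin{Lemma}\label{lm:local}
Let $S=[x_0,x_0+\delta]\times[y_0,y_0+\delta]\subset J^2$, and put $o=(x_0,y_0,0)$ and $A=a\circ w_o$. Then on $S$
\[
\Delta(x,y)=\Delta_1(x)+\Delta_2(y)+q_0\,(y-y_0)\,A(\xi(x))+\xi(x)\,G(y)+\cO(\delta^{2+\theta/2}).
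\]
Here $\Delta_1$, $\Delta_2$, $G$ are continuous real functions, $q_0$ is a constant with $|q_0|\asymp1$, and $\xi$ is a $C^1$ function with $\xi(x_0)=0$ and $\xi'\asymp1$.
\end{Lemma}

\begin{proof}
Translate the coordinates so that $x_0=y_0=0$. The unstable manifold of $o$ is the curve $(x,0,z(x))=w_o(\xi(x))$, where $z'=-P(x,0)$ and $\xi'=\eta(\partial_x)\asymp1$. Both $z$ and $\xi$ are uniformly $C^{1+\theta}$.

Choose a function $\zeta$ on $M$ with $\|\zeta\|_{C^3}\le C_*$ and $d\zeta_o=\omega_o$, and put $\beta=\omega-d\zeta$. Write $\beta=\tilde P\,dx+\tilde Q\,dy$ on $S\times\{0\}$. By Corollary \ref{cor:holder},
\begin{equation}\label{eq:beta}
\beta=\cO(\delta^{1-\theta/2})\quad\text{at the points of }S\times\{0\}.
\end{equation}
The mixed difference $\Delta(x,y)-\Delta(x,0)-\Delta(0,y)+\Delta(0,0)$ is the integral of $\omega$, hence of $\beta$, around $[0,x]\times[0,y]\times\{0\}$. So it equals
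\begin{equation}\label{eq:loop}
\int_0^y\big(\tilde Q(x,y')-\tilde Q(0,y')\big)\,dy'-\int_0^x\big(\tilde P(x',y)-\tilde P(x',0)\big)\,dx' .
\end{equation}

Let $\approx$ denote equality on $S$ up to $\cO(\delta^{1+\theta/2})$. We have $\partial_y=qY+q'v$ with uniformly $C^\theta$ coefficients and $|q|\asymp1$. By \eqref{eq:beta} we may freeze them at their values $q_0$, $q_0'$ at $o$:
\[
\tilde Q\approx q_0\,\beta(Y)+q_0'\,\beta(v)=q_0\,a-q_0\,Y\zeta+q_0'(1-v\zeta).
\]
The last two terms are uniformly $C^{1+\theta}$, so they are affine up to $\approx$. By Lemma \ref{lm:a}, $\partial_ya$ and $\partial_za$ are uniformly $C^\theta$ in all three variables. Hence
\[
a(x,y,0)\approx A(\xi(x))+\partial_ya(o)\,y-\partial_za(o)\,z'(0)\,x .
\]
This proves the first relation below, and the same argument with $\hat a$ and $Z$ proves the second:
\[
\tilde Q(x,y)\approx q_0A(\xi(x))+c_0+c_1x+c_2y,\qquad\tilde P(x,y)\approx\tilde P(0,y)+c_3x .
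\]
Here the constants $c_j$ are $\cO(1)$. As $\tilde P(0,0)=0$, the quantity \eqref{eq:loop} equals
\[
q_0\,y\,\big(A(\xi(x))-A(0)\big)+x\,\big(c_1y-\tilde P(0,y)\big)+\cO(\delta^{2+\theta/2}).
\]
In the second term, the factor in parentheses is $\cO(\delta^{1-\theta/2})$ and $x=\xi(x)/\xi'(0)+\cO(\delta^{1+\theta})$. So we may take $G(y)=(c_1y-\tilde P(0,y))/\xi'(0)$.
\end{proof}

\section{An oscillatory integral operator}\label{sec:osc}

We write $\pb=1+|b|$. This section proves the estimate that provides all the cancellation at high frequency.

\begin{Proposition}\label{pp:osc}
There is a uniform $\rho\in(0,1)$ such that, in each chart and for all $b\in\real$ and $h\in C^\theta(J^2)$, the operator on $L^2(J)$ with kernel $h(x,y)e^{ib\Delta(x,y)}$ has norm at most $C_*\|h\|_{C^\theta}\pb^{-\rho}$.
\end{Proposition}

\subsection{Two lemmas on rough functions}
In this subsection $A$ is any $K$-rough function, and the positive constants $C$, $\rho_0$, $\rho_1$ depend only on $K$. Put
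\[
\Phi(x_1,x_2,x_3)=A(x_1)+A(x_2)-A(x_3)-A(x_1+x_2-x_3).
\]

\begin{Lemma}\label{lm:energy}
For $0<\epsilon\le1$, we have $\Leb\{x\in[0,1]^3:|\Phi(x)|\le\epsilon\}\le C\epsilon^{\rho_0}$.
\end{Lemma}

\begin{proof}
We claim that there is an integer $N=N(K)\ge2$ with the following property. Fix $x_3$ and divide any square $I_1\times I_2$ of side $d\le1/2$ into $N^2$ equal squares. Then $|\Phi(\cdot,\cdot,x_3)|>d/N$ on the whole of one of them.

Suppose that each $N$ admits a counterexample $(A,x_3,I_1,I_2)$. Let $I_3=I_1+I_2-x_3$ and parametrize the square affinely by $(t_1,t_2)\in[0,1]^2$. Then
\[
\Phi/d=A_{I_1}(t_1)+A_{I_2}(t_2)-2A_{I_3}\Big(\frac{t_1+t_2}2\Big)+L(t_1,t_2)
\]
with $L$ affine. This function has modulus at most $1/N$ somewhere in each small square, so $L$ stays bounded as $N\to\infty$. By the Arzel\`a--Ascoli theorem, a subsequence converges to an identity
\[
A_1(t_1)+A_2(t_2)-2A_3\Big(\frac{t_1+t_2}2\Big)+L_\infty(t_1,t_2)=0,
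\]
where $L_\infty$ is affine, $A_3$ is continuous, $A_3(0)=A_3(1)=0$ and $\|A_3\|_\infty\ge1/K$. The alternating sum over the four points of $\{t,t'\}^2$ gives Jensen's equation $A_3(t)+A_3(t')=2A_3((t+t')/2)$. So $A_3$ is affine, hence zero. This contradiction proves the claim.

Now fix $x_3$ and let $\epsilon\le N^{-n}$. For $1\le j<n$, the set $\{|\Phi|\le\epsilon\}$ misses one of the $N^2$ children of every $N$-adic square of side $N^{-j}$. Its area in $[0,1]^2$ is therefore at most $(1-N^{-2})^{n-1}$. Take $n$ maximal and integrate in $x_3$.
\end{proof}

\begin{Lemma}\label{lm:model}
For any real $\lambda\neq0$ and any measurable real function $G$, the operator $\mathcal T$ on $L^2([0,1])$ with kernel $e^{i(\lambda yA(x)+xG(y))}$ has norm at most $C|\lambda|^{-\rho_1}$, with $\rho_1<1$.
\end{Lemma}

\begin{proof}
We may assume that $|\lambda|\ge1$ and, since transposition preserves the norm, that $x$ is the variable of integration. The kernel of $\mathcal T\mathcal T^*$ is $H(y,y')=\int u\,dx$, where
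\[
u(x)=\mathbf 1_{[0,1]}(x)\,e^{i\lambda(y-y')A(x)+ix(G(y)-G(y'))}.
\]
The convolution $u*u$ is supported in $[0,2]$, so the Cauchy--Schwarz inequality gives
\[
|H(y,y')|^4=\Big|\int u*u\Big|^2\le2\int|u*u|^2=2\int_\Omega e^{i\lambda(y-y')\Phi(x)}\,dx,
\]
where $\Omega=\{x\in[0,1]^3:0\le x_1+x_2-x_3\le1\}$. Note that $G$ has cancelled. Since $\|\mathcal T\|^2\le\|H\|_{L^2}\le\|H\|_{L^4}$, integration in $y$ and $y'$ yields
\[
\|\mathcal T\|^8\le2\int_\Omega\Big|\int_0^1e^{i\lambda y\Phi(x)}dy\Big|^2dx\le2\,\Leb\{x\in\Omega:|\Phi(x)|\le|\lambda|^{-1/2}\}+\frac8{|\lambda|}.
\]
Now apply Lemma \ref{lm:energy}.
\end{proof}

\subsection{Proof of Proposition \ref{pp:osc}}
We may assume that $\|h\|_{C^\theta}=1$ and that $|b|$ is large. Divide $J$ into $n$ intervals of equal length $\delta$, with $|b|\asymp\delta^{-2-\theta/4}$. The operator becomes an $n\times n$ block matrix, and its norm is at most $n$ times the largest norm of a block.

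On the square $S$ of one block, replace $h$ by one of its values and drop the error term of Lemma \ref{lm:local}. The kernel changes by $\cO(\delta^\theta+|b|\delta^{2+\theta/2})=\cO(\delta^{\theta/4})$, so the block changes by $\cO(\delta^{1+\theta/4})$ in norm. The factors $e^{ib\Delta_1(x)}$ and $e^{ib\Delta_2(y)}$ do not affect the norm.

Put $\ell=\xi(x_0+\delta)\asymp\delta$ and use $\xi(x)/\ell$ and $(y-y_0)/\delta$ as new variables in $[0,1]$. The remaining kernel takes the form in Lemma \ref{lm:model}, with the function $A(\ell\,\cdot)/\ell$ and with $\lambda=bq_0\ell\delta$. This function is $K$-rough by Proposition \ref{pp:rough}, and $|\lambda|\asymp\delta^{-\theta/4}$. The changes of variables contribute a factor $\cO(\delta)$. Thus each block has norm $\cO(\delta^{1+\rho_1\theta/4})$. As $n\asymp1/\delta$, the proposition holds with $\rho=\rho_1\theta/(8+\theta)$.

\section{Proof of Theorem \ref{th:exp}}\label{sec:exp}

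Fix $\psi$ with $\|\psi\|_{C^1}\le1$ and $\int\psi\,dm=0$. For complex-valued $\varphi\in C^\theta(M)$ and $\re s>0$, put
\[
\Cor(t)=\int\varphi\cdot(\psi\circ f^t)\,dm,\qquad\Lambda_s(\varphi)=\int_0^\infty e^{-st}\,\Cor(t)\,dt .
\]
Throughout, $b=\mathrm{Im}\,s$, and no constant depends on $\psi$.

\begin{Proposition}\label{pp:main}
After shrinking $\cV$, there is a uniform $\varepsilon\in(0,1)$ such that $\Lambda_s(\varphi)$ extends holomorphically to the strip $|\re s|<\varepsilon$ and satisfies $|\Lambda_s(\varphi)|\le C_*\pb^4\|\varphi\|_{C^\theta}$ there.
\end{Proposition}

We first deduce the theorem. Set $\Cor(t)=0$ for $t<0$. Take a $C^\infty$ probability density $\phi$ supported in $[0,1]$ and put $\phi_\delta(t)=\phi(t/\delta)/\delta$ for $0<\delta\le1$. The Laplace transform of $\phi_\delta$ is $\cO((\delta\pb)^{-6})$ in the strip. We may therefore move the contour in the inversion formula for $\Cor*\phi_\delta$ from $\re s=\varepsilon/2$ to $\re s=-\varepsilon/2$. Since $\Cor$ has Lipschitz constant $\cO(\|\varphi\|_\infty)$ on $[0,\infty)$, we obtain for $t\ge1$
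\[
|\Cor(t)|\le C_*\delta\|\varphi\|_\infty+|\Cor*\phi_\delta(t)|\le C_*\big(\delta+\delta^{-6}e^{-\varepsilon t/2}\big)\|\varphi\|_{C^\theta}.
\]
The choice $\delta=e^{-\varepsilon t/14}$ gives $|\Cor(t)|\le C_*e^{-\varepsilon t/14}\|\varphi\|_{C^\theta}$.

In \eqref{eq:cor} we may subtract from $\psi$ its mean, so this proves \eqref{eq:cor} for $\alpha\ge1$. For $\alpha<1$, mollify $\varphi$ and $\psi$ at scale $\delta$ and subtract the means. This bounds the left side of \eqref{eq:cor} by $C_*(\delta^\alpha+\delta^{-2}e^{-\varepsilon t/14})\|\varphi\|_{C^\alpha}\|\psi\|_{C^\alpha}$, and we take $\delta=e^{-\varepsilon t/42}$. All constants are uniform. It remains to prove Proposition \ref{pp:main}.

\subsection{A renewal equation}
Fix a $C^\infty$ function $\chi_0(y,z)$ of integral $1$ supported in the interior of $J\times[-r_0,r_0]$. For functions $u$ on $M$ and $w$ on $J$, define in the $i$-th chart
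\begin{align*}
\pi_{i,s}u(x)&=\iint\chi_i\,u\,e^{s(z+\sigma^+)}\,\nu\,dy\,dz,\\
\iota_{i,s}w(x,y,z)&=w(x)\,\chi_0(y,z)\,e^{-s(z+\sigma^+)}\,\nu^{-1}.
\end{align*}
The function $\iota_{i,s}\pi_{i,s}u$ is supported in the interior of the inner box, and we extend it by zero. For $T\ge1$ put
\[
\cL_{s,T}\,\varphi=\sum_i\iota_{i,s}\pi_{i,s}\,\varphi_T,\qquad\text{where}\quad\varphi_T=\varphi\circ f^{-T}-\int\varphi\,dm .
\]
This is a bounded operator on $C^\theta(M)$, and it is entire in $s$.

\begin{Lemma}\label{lm:renewal}
There are linear functionals $R_{s,T}$ on $C^\theta(M)$, holomorphic in the strip $|\re s|<\lambda_*/2$ and of norm at most $C_*Te^{|\re s|T}$, such that
\[
\Lambda_s=e^{-sT}\Lambda_s\circ\cL_{s,T}+R_{s,T}\qquad\text{for }0<\re s<\lambda_*/2 .
\]
\end{Lemma}

\begin{proof}
Since $\Lambda_s(1)=0$, splitting the time integral at $T$ gives
\[
\Lambda_s(\varphi)=e^{-sT}\Lambda_s(\varphi_T)+\int_0^Te^{-st}\,\Cor(t)\,dt .
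\]
We have $\varphi_T-\cL_{s,T}\varphi=\sum_iu_i$, where $u_i=\chi_i\varphi_T-\iota_{i,s}\pi_{i,s}\varphi_T$ is entire in $s$ and $\cO(\|\varphi\|_\infty)$ in the strip. So it suffices to show that each $\Lambda_s(u_i)$ extends holomorphically to the strip and is $\cO(\|\varphi\|_\infty)$ there.

Write $\Lambda_s(u_i)=\int u_i\Psi_s\,dm$ with $\Psi_s=\int_0^\infty e^{-st}\psi\circ f^t\,dt$. For $p=(x,y,z)$ in the inner box, put $p'=(x,0,0)$ and $\tau=z+\sigma^+(x,y)$. Then $\Psi_s(p)=e^{s\tau}\Psi_s(p')+r_s(p)$, where
\[
r_s(p)=\int_0^\infty e^{-st}\big(\psi(f^tp)-\psi(f^{t+\tau}p')\big)\,dt-\int_0^\tau e^{s(\tau-t)}\psi(f^tp')\,dt .
\]
By \eqref{eq:curves}, the points $p$ and $f^\tau p'$ lie on a stable curve of bounded length. Hence $r_s$ is holomorphic and $\cO(1)$ in the whole strip. By construction, $\iint u_i\,e^{s\tau}\nu\,dy\,dz=0$ for every $x$. As $\Psi_s(p')$ depends only on $x$, we conclude that $\Lambda_s(u_i)=\int u_i\,r_s\,dm$.
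\end{proof}

\subsection{Estimates on $\cL_{s,T}$}
We measure mixing at the single time $T$ by
\[
\Mix(f,T)=\sup\Big\{\Big|\int\varphi_T\,H\,dm\Big|:\|\varphi\|_{C^\theta}\le1,\ \|H\|_{C^\theta}\le1\Big\}.
\]
For fixed $T$, this depends continuously on the flow. Since $f^t_0$ is mixing and the unit ball of $C^\theta$ is precompact in $L^2$, we have $\Mix(f_0,T)\to0$ as $T\to\infty$.

\begin{Lemma}\label{lm:est}
Let $|\re s|<\lambda_*/2$ and $E=e^{-\theta\lambda_*T}\|\varphi\|_{C^\theta}$. Then
\begin{align}
\|\cL_{s,T}\varphi\|_{C^\theta}&\le C_*\pb^2\big(\|\varphi\|_{L^2}+E\big),\label{eq:e1}\\
\|\cL_{s,T}\varphi\|_{L^2}&\le C_*\big(\pb^{-\rho}\|\varphi\|_{L^2}+E\big),\label{eq:e2}\\
\|\cL_{s,T}\varphi\|_{L^2}&\le C_*\pb\,\Mix(f,T)^{1/2}\,\|\varphi\|_{C^\theta}.\label{eq:e3}
\end{align}
\end{Lemma}

\begin{proof}
The operator $\iota_{i,s}$ has norm $\cO(1)$ between the $L^2$ spaces and $\cO(\pb)$ between the $C^\theta$ spaces. So we only need to estimate $w=\pi_{i,s}\varphi_T$. The substitution $z=t-\sigma^-(x,y)$ gives
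\begin{equation}\label{eq:w}
w(x)=\int_{-2r_0}^{2r_0}e^{st}\int_Jh_t(x,y)\,e^{ib\Delta(x,y)}\,u(x,y,t)\,dy\,dt .
\end{equation}
Here $u(x,y,t)=\varphi_T(x,y,t-\sigma^-)$, and $h_t=\chi_i(x,y,t-\sigma^-)\,\nu\,e^{(\re s)\Delta}$ is uniformly $C^\theta$.

Write $u=u_0(y,t)+u_1(x,y,t)$, where $u_0$ is the average of $u$ over $x\in J$. Since the flow preserves $m$, we have $\|u_0\|_{L^2}\le C_*\|\varphi\|_{L^2}$. By \eqref{eq:curves}, varying $x$ moves the point along an unstable curve, which $f^{-T}$ contracts by $\cO(e^{-\lambda_*T})$. Hence $\|u_1(\cdot,y,t)\|_{C^\theta}\le C_*E$.

The kernel $h_te^{ib\Delta}$ has $C^\theta$ norm $\cO(\pb)$. Thus \eqref{eq:w} gives
\begin{equation}\label{eq:wh}
\|w\|_{C^\theta}\le C_*\pb\big(\|\varphi\|_{L^2}+E\big),
\end{equation}
and \eqref{eq:e1} follows. For \eqref{eq:e2}, apply Proposition \ref{pp:osc} to $u_0(\cdot,t)$ for each $t$, and bound the contribution of $u_1$ by $C_*E$. Finally,
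\[
\|w\|_{L^2}^2=\int\varphi_T\,H\,dm\qquad\text{with}\quad H=\chi_i\,e^{s(z+\sigma^+)}\,\overline{w(x)}.
\]
By \eqref{eq:wh}, $\|H\|_{C^\theta}\le C_*\pb^2\|\varphi\|_{C^\theta}$. This proves \eqref{eq:e3}.
\end{proof}

\subsection{Proof of Proposition \ref{pp:main}}
For $B\ge2$, define an equivalent norm on $C^\theta(M)$ and a time by
\[
\|\varphi\|_{(B)}=\|\varphi\|_{L^2}+B^{-3}\|\varphi\|_{C^\theta},\qquad T(B)=\frac{4\log B}{\theta\lambda_*}.
\]
If $T\ge T(B)$, then $E\le B^{-1}\|\varphi\|_{(B)}$. If also $\pb\le B$, Lemma \ref{lm:est} gives
\begin{equation}\label{eq:contr}
\|\cL_{s,T}\|_{(B)}\le C_2\Big(B^{-1}+\min\big\{\pb^{-\rho},\ B^4\,\Mix(f,T)^{1/2}\big\}\Big)
\end{equation}
with a uniform constant $C_2$. We now make three choices, in this order.
\begin{enumerate}
\item Take $B_0\ge2$ with $C_2B_0^{-\rho/2}\le1/8$.
\item Take $T_0\ge T(B_0)$ with $C_2B_0^4\,\Mix(f_0,T_0)^{1/2}<1/8$, and shrink $\cV$ so that the same inequality holds for all $f^t\in\cV$.
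\item Put $\varepsilon=\min\{\rho\theta\lambda_*/8,\ (\log2)/T_0\}$.
\end{enumerate}
For $|\re s|<\varepsilon$, we claim that $\|e^{-sT}\cL_{s,T}\|_{(B)}\le1/2$ in each of the cases
\[
\text{(I)}\ \ \pb<B=B_0,\ \ T=T_0;\qquad\quad\text{(II)}\ \ B/2<\pb<B,\ \ B\ge B_0,\ \ T=T(B).
\]
In case (I), the right side of \eqref{eq:contr} is at most $1/4$ and $|e^{-sT}|\le2$. In case (II), it is at most $3C_2B^{-\rho}$ and $|e^{-sT}|\le B^{\rho/2}$. This proves the claim.

The two cases define a covering of the strip by open rectangles, with $B$ and $T$ fixed on each. On each rectangle the function
\[
s\mapsto R_{s,T}\Big(\sum_{n\ge0}\big(e^{-sT}\cL_{s,T}\big)^n\varphi\Big)
\]
is holomorphic, and its modulus is at most
\[
C_*Te^{\varepsilon T}B^3\|\varphi\|_{(B)}\le C_*\pb^4\|\varphi\|_{C^\theta}.
\]
By Lemma \ref{lm:renewal} it equals $\Lambda_s(\varphi)$ where $\re s>0$. Every nonempty intersection of two rectangles is connected and meets $\{\re s>0\}$, so these functions agree on overlaps. This proves Proposition \ref{pp:main}, and with it Theorems \ref{th:exp} and \ref{th:main}.

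\begin{thebibliography}{99}

\bibitem{A} D.~V. Anosov, \emph{Geodesic flows on closed Riemannian manifolds of negative curvature}, Trudy Mat. Inst. Steklov. \textbf{90} (1967).

\bibitem{BW} O.~Butterley and K.~War, \emph{Open sets of exponentially mixing Anosov flows}, J. Eur. Math. Soc. \textbf{22} (2020), 2253--2285.

\bibitem{C} N.~I. Chernov, \emph{Markov approximations and decay of correlations for Anosov flows}, Ann. of Math. \textbf{147} (1998), 269--324.

\bibitem{D} D.~Dolgopyat, \emph{On decay of correlations in Anosov flows}, Ann. of Math. \textbf{147} (1998), 357--390.

\bibitem{DZ} S.~Dyatlov and J.~Zahl, \emph{Spectral gaps, additive energy, and a fractal uncertainty principle}, Geom. Funct. Anal. \textbf{26} (2016), 1011--1094.

\bibitem{FiH} T.~Fisher and B.~Hasselblatt, \emph{Hyperbolic flows}, European Mathematical Society, 2019.

\bibitem{FH} P.~Foulon and B.~Hasselblatt, \emph{Zygmund strong foliations}, Israel J. Math. \textbf{138} (2003), 157--169.

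\bibitem{HP} M.~W. Hirsch and C.~C. Pugh, \emph{Smoothness of horocycle foliations}, J. Differential Geom. \textbf{10} (1975), 225--238.

\bibitem{HK} S.~Hurder and A.~Katok, \emph{Differentiability, rigidity and Godbillon--Vey classes for Anosov flows}, Publ. Math. IH\'ES \textbf{72} (1990), 5--61.

\bibitem{K} O.~Khalil, \emph{Exponential mixing via additive combinatorics}, arXiv:2305.00527.

\bibitem{Le} G.~Leclerc, \emph{Fourier decay of equilibrium states and the Fibonacci Hamiltonian}, arXiv:2507.23731.

\bibitem{Li} C.~Liverani, \emph{On contact Anosov flows}, Ann. of Math. \textbf{159} (2004), 1275--1312.

\bibitem{M} J.~Moser, \emph{On the volume elements on a manifold}, Trans. Amer. Math. Soc. \textbf{120} (1965), 286--294.

\bibitem{P} M.~Pollicott, \emph{On the rate of mixing of Axiom A flows}, Invent. Math. \textbf{81} (1985), 413--426.

\bibitem{T} M.~Tsujii, \emph{Exponential mixing for generic volume-preserving Anosov flows in dimension three}, J. Math. Soc. Japan \textbf{70} (2018), 757--821; arXiv:1601.00063.

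\bibitem{TZ} M.~Tsujii and Z.~Zhang, \emph{Smooth mixing Anosov flows in dimension three are exponentially mixing}, Ann. of Math. \textbf{197} (2023), 65--158; arXiv:2006.04293.

\bibitem{TZ2} M.~Tsujii and Z.~Zhang, \emph{Perturbation of the time-1 map of a generic volume-preserving $3$-dimensional Anosov flow}, arXiv:2604.18891.

\end{thebibliography}

\end{document}
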